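\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\cP{\mathcal{P}}
\def\one{\mathbf{1}}
\def\ep{\varepsilon}
\def\om{\omega}
\def\vp{\varphi}

\begin{document}

\title[Transition fronts in space-time media]{Transition Fronts in Space-Time Heterogeneous and Random Media of Ignition Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35C07, 35K57, 35B08, 35R60}
\keywords{transition front, ignition nonlinearity, space-time heterogeneous media, random media}

\begin{abstract}
We study one-dimensional reaction-diffusion equations of ignition type whose nonlinearity depends on both space and time. We prove that exactly one critical transition front passes through each point, with uniform estimates, as soon as the reaction is positive on average above the ignition temperature. For reactions of product form this condition is also necessary. The ignition temperature may oscillate slightly in general media and arbitrarily in almost periodic media. In random media with a finite range of dependence in time, all transition fronts have the same deterministic speed. We also show that three results known for media depending on one variable are false in space-time media: existence for all pure ignition reactions, uniqueness among all transition fronts, and existence of a speed in all stationary ergodic media.
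\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{main}
u_t=u_{xx}+f(t,x,u),\qquad x\in\R,\ t\in\R,
\end{equation}
with a nonlinearity of ignition type: $f\ge0$, and $f$ vanishes at $u=1$ and for $u$ below an ignition temperature. All solutions take values in $[0,1]$. For $f=f(u)$, the theory of traveling waves goes back to Kanel \cite{Ka}; see also \cite{AW}. Pulsating fronts in space periodic media were constructed by Berestycki and Hamel \cite{BH02}. In general media one uses the following notions (see \cite{BH12,Na,Sh}).

\begin{defn}\label{def}
A solution $U$ of \eqref{main} on $\R^2$ is a {\rm transition front} if, for some {\rm interface location function} $\xi:\R\to\R$,
\begin{equation}\label{limits}
\lim_{x\to-\infty}U(t,\xi(t)+x)=1,\qquad\lim_{x\to\infty}U(t,\xi(t)+x)=0\qquad\text{uniformly in }t\in\R.
\end{equation}
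It is {\rm critical} if for each transition front $V$ and each $t$ there is $\zeta\in[-\infty,\infty]$ such that $U(t,\cdot)\ge V(t,\cdot)$ on $(-\infty,\zeta)$ and $U(t,\cdot)\le V(t,\cdot)$ on $(\zeta,\infty)$.
\end{defn}

For $f=f(x,u)$, transition fronts were obtained by Nolen and Ryzhik \cite{NR} and by Mellet, Roquejoffre and Sire \cite{MRS}. Uniqueness and stability were proved in \cite{MNRR} and, more generally, by Zlato\v s \cite{Zl13}. For $f=f(t,u)$, Shen and Shen proved existence in \cite{SS1}, and uniqueness and stability in \cite{SS2}. They assumed that $f$ lies between two homogeneous ignition nonlinearities with the same ignition temperature.

The strongest result we know of is due to Zlato\v s \cite{Zl17}. It covers all \emph{pure ignition} reactions $f(x,u)$ or $f(t,u)$. These are Lipschitz, are nonincreasing near $u=1$, and vanish for $u\le\vartheta$. Here $\vartheta$ may vary with $x$ or $t$ in a compact subset of $(0,1)$, and on $[\vartheta,1]$ the reaction is bounded below by a fixed increasing function of the distance from $u$ to $\{\vartheta,1\}$. For such reactions the transition front exists, is unique up to translation, and has a deterministic speed if the medium is stationary ergodic.

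All these works rely on solutions that are monotone in $t$ or in $x$, and on a positive pointwise lower bound for $f$ at high temperatures. We are not aware of an existence result for ignition reactions with general dependence on both variables. We treat that case under the following assumptions.

\begin{itemize}
\item[\rm(H1)] $f:\R^2\times[0,1]\to[0,\infty)$ is measurable and $K$-Lipschitz in $u$. There is $\theta\in(0,1)$ such that $f(t,x,u)=0$ for $u\in[0,\theta]\cup\{1\}$.
\item[\rm(H2)] There is $\theta_0\in[\theta,1)$ such that for each $\beta\in(\theta_0,1)$ there are $R(\beta),m(\beta)>0$ with
\[
\int_t^{t+R(\beta)}\int_x^{x+R(\beta)}f(\tau,z,\beta)\,dz\,d\tau\ge m(\beta)\qquad\text{for all }(t,x)\in\R^2.
\]
\end{itemize}
We call $K,\theta_0,R(\cdot),m(\cdot)$ the \emph{data}. The main case is $\theta_0=\theta$.

\begin{thm}\label{thm-main}
There is $\delta>0$, depending only on the data, such that the following holds whenever {\rm(H1)} and {\rm(H2)} are satisfied with $\theta_0-\theta\le\delta$.
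\begin{itemize}
\item[\rm(1)] (Existence and uniqueness) For each $(t_0,x_0)\in\R^2$ and $\gamma\in(0,1)$, equation \eqref{main} has exactly one critical transition front $U$ with $U(t_0,x_0)=\gamma$. Distinct critical transition fronts are strictly ordered on $\R^2$.
\item[\rm(2)] For each critical transition front $U$ and each $t$, there is a unique $\xi(t)$ with $U(t,\xi(t))=\theta$. The following hold with positive constants depending only on the data.
\begin{itemize}
\item[\rm(i)] (Uniform steepness) $U_x(t,\xi(t))\le-\alpha$, and $U_x(t,x)<0$ for $x\ge\xi(t)$.
\item[\rm(ii)] (Positive and finite speed) $\xi$ is $C$-Lipschitz, and $\xi(t')-\xi(t)\ge c_0(t'-t)-C$ for $t'\ge t$. If $f$ is locally H\"older continuous, then $\xi\in C^1$.
\item[\rm(iii)] (Uniform decaying estimates) $U(t,\xi(t)+x)\le\theta e^{-c'x}$ for $x\ge0$. For each $\eta>0$ there is $D_\eta$ such that $U(t,\xi(t)+x)\ge1-\eta$ for $x\le-D_\eta$.
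\end{itemize}
If also $f(t,x,u)\ge\beta_0(1-u)$ for $u\ge1-\eta_0$, where $\beta_0,\eta_0>0$, then $1-U(t,\xi(t)+x)$ decays exponentially as $x\to-\infty$, uniformly in $t$.
\end{itemize}
\end{thm}

Suppose $f$ does not depend on $x$. Then space translates of critical fronts are critical, so $U_x<0$ everywhere by (1) and the strong maximum principle. If $f$ is also $T$-periodic in $t$, uniqueness makes $U(\cdot+T,\cdot)$ a space translate of $U$. Thus Theorem \ref{thm-main} contains the main theorem of \cite{SS1}. Even for $f(t,u)$ or $f(x,u)$ it covers reactions outside the scope of \cite{Zl17}, such as those that are switched off most of the time.

Condition (H2) also allows large oscillations of the ignition temperature in recurrent media. A nonnegative almost periodic function on $\R^2$ that is not identically zero has a positive mean, attained uniformly over large squares. So if $f$ satisfies (H1), is almost periodic in $(t,x)$, and \eqref{main} has no constant solution in $(\theta,1)$, then (H2) holds with $\theta_0=\theta$. Taking $\theta=\inf\vartheta$, we see that \emph{Theorem \ref{thm-main} applies to every space-time periodic or almost periodic pure ignition reaction}.

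One might hope that the whole theorem of \cite{Zl17} carries over to $f(t,x,u)$. It does not, and each restriction in Theorem \ref{thm-main} is needed. Below, $g$ is any Lipschitz function on $[0,1]$ that vanishes on $[0,\theta]\cup\{1\}$ and is positive on $(\theta,1)$.

\begin{thm}\label{thm-sharp}
\begin{itemize}
\item[\rm(1)] Let $f=a(t,x)g(u)$ with $a\ge0$ bounded and measurable. Then {\rm(H2)} holds if and only if for each $(t_0,x_0)$ there is a transition front equal to $\theta$ at $(t_0,x_0)$, with the limits \eqref{limits} uniform over these fronts. If $a=a(t)$, then {\rm(H2)} holds if and only if a transition front exists.
\item[\rm(2)] For any $0<\theta<\theta_0<1$ there is a pure ignition reaction $f(t,x,u)$, with ignition temperature in $[\theta,\theta_0]$, for which \eqref{main} has no transition front.
\item[\rm(3)] Let $g$ be smooth on $(\theta,1)$ and let $N\ge1$. There is a Lipschitz $f$ with $g/2\le f\le2g$ for which \eqref{main} has two transition fronts whose difference changes sign $2N$ times at every $t$. Neither of them is critical.
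\end{itemize}
\end{thm}

We next consider random media. Let $\{\sigma_{t,x}\}$ be a measurable, measure preserving action of $\R^2$ on a probability space $(\Omega,\mathcal F,P)$. We assume
\begin{itemize}
\item[\rm(H3)] $f(t,x,u;\om)=F(\sigma_{t,x}\om,u)$ with $F$ measurable, and $f(\cdot\,;\om)$ satisfies the hypotheses of Theorem \ref{thm-main} with $\theta$ and the data independent of $\om$.
\end{itemize}
We say that $f$ has a \emph{finite range of dependence in time} if, for some $r>0$, its restrictions to $\{t\le0\}$ and $\{t\ge r\}$ are independent. (The $\sigma$-algebra of a restriction is generated by the integrals of $f(\cdot,\cdot,u)$ over bounded subsets of the half-plane.)

\begin{thm}\label{thm-random}
Assume {\rm(H3)}.
\begin{itemize}
\item[\rm(1)] There are measurable $\Psi$ and $\xi$ such that $\Psi(x-\xi(t;\om),\sigma_{t,\xi(t;\om)}\om)$ is a critical transition front for each $\om$.
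\item[\rm(2)] If the action is ergodic and $f$ is $p$-periodic in $x$, then there is $c^*>0$ such that, almost surely, every critical transition front satisfies $\lim_{t\to\infty}\xi(t)/t=c^*$.
\item[\rm(3)] Suppose $f$ has a finite range of dependence in time and is nonincreasing in $u$ on a fixed interval $[1-\eta_0,1]$. Then there is $c^*>0$ such that, almost surely, every transition front satisfies $\lim_{t\to\infty}\xi(t)/t=c^*$.
\item[\rm(4)] For each $g$ there is a smooth, bounded, stationary and mixing random field $a\ge1$ such that, for $f=a(t,x;\om)g(u)$, almost surely every transition front satisfies
\[
\liminf_{t\to\infty}\frac{\xi(t)}t<\limsup_{t\to\infty}\frac{\xi(t)}t.
\]
\end{itemize}
\end{thm}

For KPP reactions, spreading speeds in media with decaying temporal correlations were obtained by Zhang and Zlato\v s \cite{ZZ}. Part (2) is analogous to a result of Jing, Souganidis and Tran \cite{JST} on first order equations. The medium in (4) adapts the construction by long segments at many scales in Ziliotto's counterexample to Hamilton--Jacobi homogenization \cite{Zi}.

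We note what is not proved here. The number $\delta$ is not explicit, and we make no claim of convergence to a front as $t\to\infty$. The results of \cite{Zl17} on bistable reactions, and on large nonrecurrent oscillations of $\vartheta$ in one variable, are not contained in ours.

Let us compare the proof with earlier ones. As in \cite{Zl13}, we bound the distance between an exponential envelope of the solution and the region where it is hot. The envelope is built from the slow exponential barriers of \cite{SS1}. The passage from Heaviside data to critical fronts follows \cite{Sh,DGM,Na}. The new difficulty is that, without monotonicity, a temperature above $\theta$ near the leading edge need not ignite anything: the level set $\{u=\theta\}$ may retreat and quench the hot spot. We show that if the width were unbounded, then on time intervals of nearly maximal speed most hot spots would escape quenching. Their heat adds up to a long plateau at a definite height above $\theta$, and this plateau ignites.

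Section \ref{sec-spread} contains a sign change lemma and the spreading estimates. Section \ref{sec-width} bounds the interface width. Theorems \ref{thm-main}, \ref{thm-sharp} and \ref{thm-random} are proved in Sections \ref{sec-front}, \ref{sec-sharp} and \ref{sec-random}, respectively.

\section{Sign Changes and Spreading Estimates}\label{sec-spread}

In this section we assume (H1) and (H2), and show that a sufficiently large hot region spreads at a positive speed. In Sections \ref{sec-spread}--\ref{sec-front}, constants depend only on the data and on the parameters indicated.

Let $G(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}$. Solutions are understood in the sense of Duhamel's formula. Since $0\le f\le K$, one unit of time after the initial time $u$ and $u_x$ are bounded and uniformly continuous, and $u$ is $\frac12$-H\"older in $t$, with bounds depending only on $K$. We often use that $u$ is a supersolution of the heat equation.

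Let $\cP$ be the set of bounded functions $w$ on $\R$ for which there are no $x<x'$ with $w(x)<0<w(x')$. A transition front $U$ is critical exactly when $(U-V)(t,\cdot)\in\cP$ for all $t$ and all transition fronts $V$. The next lemma is classical. It applies to the difference of any two solutions of \eqref{main}.

\begin{lem}\label{lem-sturm}
Let $w$ be a bounded solution of $w_t=w_{xx}+q(t,x)w$ with $q$ bounded and $w(s,\cdot)\in\cP$. Let $t>s$. Then $w(t,\cdot)\in\cP$. If $w(t,\cdot)$ is positive near $-\infty$ and negative near $+\infty$, then it has exactly one zero, and $w_x<0$ there.
\end{lem}

\begin{proof}
If $w_0\ge0$ to the left of $a$ and $w_0\le0$ to the right, then $(G(t,\cdot)*w_0)(x)/G(t,x-a)$ is nonincreasing in $x$. So the heat flow preserves $\cP$. Multiplication by positive functions and pointwise limits also preserve it. The first claim follows from the Lie--Trotter formula for smooth $q$, and by mollification in general.

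For the second claim, take a compact interval $J$ with all zeros of $w(t,\cdot)$ in its interior. At times near $t$, $w$ has opposite signs at the ends of $J$. By Angenent's theorem \cite{An}, the number of zeros in $J$ is then finite and nonincreasing in time, and it drops strictly across any time at which there is a multiple zero. At times with only simple zeros, this number is $1$ by the first claim. Hence it never drops, and the zeros at time $t$ are simple.
\end{proof}

\begin{lem}\label{lem-heat}
Let $\beta_1,\beta_2\in(\theta_0,1)$. There are $\tau\in(0,1]$ and $L_0$ such that, if $L\ge L_0$ and $u(0,\cdot)\ge\beta_1$ on $[-L,L]$, then $u\ge\beta_2$ on $[\tau L^2/2,\tau L^2]\times[-2L,2L]$.
\end{lem}

\begin{proof}
Fix $I=[\beta_1',\beta_2']\subset(\theta_0,1)$ containing $\beta_1$ and $\beta_2$ in its interior. By Lipschitz continuity, (H2) at a level $\beta$ persists at nearby levels with $m(\beta)/2$ in place of $m(\beta)$. So there are $r\ge1$ and $m_I>0$ such that $\iint_Qf(\cdot,\cdot,\gamma)\ge m_I$ for all $\gamma\in I$ and all squares $Q$ of side $2r$. We claim that, for some $\kappa>0$,
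\begin{equation}\label{dissip}
\int_{t-r}^{t+r}\int_{x-r}^{x+r}\big(f(\cdot,\cdot,u)+u_x^2\big)\ge\kappa\qquad\text{whenever }t\ge r+1\text{ and }u(t,x)\in I.
\end{equation}
Otherwise, after translations, there are $f_n$ with the same data and solutions $u_n$ with $u_n(0,0)\in I$ whose integrals over $Q=[-r,r]^2$ tend to $0$. A subsequence of $u_n$ converges uniformly on $Q$ to a solution of the heat equation that is independent of $x$, hence to a constant $\gamma\in I$. Then $m_I\le\iint_Qf_n(\cdot,\cdot,u_n)+4r^2K\sup_Q|u_n-\gamma|\to0$, which is impossible.

We have $(\partial_t-\partial_{xx})(u-u^2/4)\ge(f+u_x^2)/2$. Test this with $\chi(x/L)$, where $\chi$ is a cutoff equal to $1$ on $[-4,4]$. This gives
\begin{equation}\label{energy}
\int_0^{2L^2}\int_{-4L}^{4L}(f+u_x^2)\le CL.
\end{equation}
By comparison with the heat equation, there is $\tau\in(0,1]$, independent of $L$, such that $u(t,0)\ge\beta_1'$ for $t\le\tau L^2$. Let $B$ be the set of $t\in[r+1,\tau L^2]$ for which $u(t,\cdot)$ takes a value in $I$ on $[-3L,3L]$. Integrating \eqref{dissip} over $t\in B$ and using \eqref{energy}, we get $|B|\le C'L$ for large $L$.

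At the other times of $[r+1,\tau L^2]$, continuity gives $u>\beta_2'$ on $[-3L,3L]$. For large $L$, each $t\in[\tau L^2/2,\tau L^2]$ comes at most $2C'L$ after such a time. Since $2C'L=o(L^2)$, comparison with the heat equation gives $u(t,\cdot)\ge\beta_2$ on $[-2L,2L]$.
\end{proof}

Put $\beta_*=(1+\theta_0)/2$. Let $\tau$ and $L_*=L_0$ correspond to $\beta_1=\beta_2=\beta_*$, and set
\[
T_*=\tau L_*^2,\qquad c_0=L_*/T_*,\qquad c=c_0/2.
\]
We call $(t,x)$ \emph{hot} if $u(t,\cdot)\ge\beta_*$ on $[x-L_*,x+L_*]$.

\begin{lem}\label{lem-hot}
\begin{itemize}
\item[\rm(i)] If $(t_0,x_0)$ is hot, so is each $(t,x)$ with $t\ge t_0+T_*$ and $|x-x_0|\le c_0(t-t_0)$.
\item[\rm(ii)] For each $\eta>0$ there is $T_\eta$ such that, if $(t_0,x_0)$ is hot, then $u(t,x)\ge1-\eta$ for $t\ge t_0+T_\eta$ and $|x-x_0|\le c(t-t_0)$.
\item[\rm(iii)] For each $\ep\in(0,1-\theta_0)$ there are $L_\ep,T'_\ep$ such that, if $u(t_0,\cdot)\ge\theta_0+\ep$ on $[x_0-L_\ep,x_0+L_\ep]$, then $(t,x_0)$ is hot for all $t\ge t_0+T'_\ep$.
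\end{itemize}
\end{lem}

\begin{proof}
Applying Lemma \ref{lem-heat} $n$ times shows that $(t,x)$ is hot if $t-t_0\in[nT_*/2,nT_*]$ and $|x-x_0|\le nL_*$. Taking $n=\lceil(t-t_0)/T_*\rceil$ gives (i).

For (ii), take $\tau$ and $L=L_0$ corresponding to $\beta_1=\beta_*$ and $\beta_2=\max\{\beta_*,1-\eta\}$. If $t-t_0$ is large, (i) gives $u(t-\tau L^2,\cdot)\ge\beta_*$ on $[x-L,x+L]$, and Lemma \ref{lem-heat} applies. Part (iii) follows from Lemma \ref{lem-heat} with $\beta_1=\theta_0+\ep$ and $\beta_2=\beta_*$, together with (i).
\end{proof}

\section{Bounded Interface Width}\label{sec-width}

Here we assume (H1), (H2) and $\theta\ge\theta_0/2$. Define
\[
\vp_-=\beta_*\one_{(-\infty,0]},\qquad\vp_+(x)=\one_{(-\infty,0]}(x)+\theta e^{-cx}\one_{(0,\infty)}(x).
\]
A solution on $[s,\infty)\times\R$ is \emph{admissible} if $\vp_-(\cdot-y)\le u(s,\cdot)\le\vp_+(\cdot-y)$ for some $y$. Such a solution satisfies
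\[
G(t-s,\cdot)*u(s,\cdot)\le u(t,\cdot)\le e^{K(t-s)}G(t-s,\cdot)*u(s,\cdot).
\]
The constant $\theta$ solves \eqref{main}. So by Lemma \ref{lem-sturm}, for $t>s$ there is $X(t)$ such that $u(t,\cdot)>\theta$ to the left of $X(t)$ and $u(t,\cdot)<\theta$ to the right. We put $X(s)=y$. The strict signs and the bounds above show that $X$ is continuous on $[s,\infty)$. The goal of the section is the following.

\begin{thm}\label{thm-width}
There is $\delta\in(0,\theta_0/2]$ such that, if $\theta_0-\theta\le\delta$, every admissible solution satisfies:
\begin{itemize}
\item[\rm(i)] $u(t,x)\le Ce^{-c(x-X(t))}$ for $t\ge s$ and $x\in\R$;
\item[\rm(ii)] for each $\eta>0$, $u(t,x)\ge1-\eta$ for $t\ge s+T_\eta$ and $x\le X(t)-D_\eta$;
\item[\rm(iii)] $c_0(t'-t)-C\le X(t')-X(t)\le c_1(t'-t)+C$ for $t'\ge t\ge s$.
\end{itemize}
\end{thm}

We prepare the proof with two lemmas and a proposition. Let
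\[
S(t)=\max_{s\le\tau\le t}\{X(\tau)+c(t-\tau)\}.
\]
We call $t$ a \emph{record} if $X(t)=S(t)$. Records form a closed set, and $S$ has slope $c$ on any interval without records.

\begin{lem}\label{lem-env}
We have $u(t,x)\le\theta e^{-c(x-S(t))}$ for $x\ge S(t)$. Moreover, there is $c_1$ such that
\begin{equation}\label{Sspeed}
c(t'-t)\le S(t')-S(t)\le c_1(t'-t+1)\qquad\text{for }t'\ge t\ge s.
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ and let $\ell(\tau)=S(t)-c(t-\tau)$, so that $\ell\ge X$ on $[s,t]$. To the right of this line $u\le\theta$, so $u$ solves the heat equation there. So does $\theta e^{-c(x-\ell(\tau))}$, and the first claim follows by comparison.

In particular $u(t,x)\le e^{-c(x-S(t))}$ on $\R$. Since $f\le Ku$, we get $u(t+\tau,x)\le e^{-c(x-S(t))+(c^2+K)\tau}$. Hence $X(t+\tau)\le S(t)+(c+K/c)\tau+c^{-1}\log(2/\theta_0)$. This gives the upper bound in \eqref{Sspeed}. The lower bound is immediate.
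\end{proof}

The next lemma says that a record leaves some heat behind it, and that $X$ retreats from a record at bounded speed.

\begin{lem}\label{lem-record}
There are $\mu,\Lambda>0$ such that, if $t\ge s+1$ is a record, then
\[
u(t+\tau,X(t)-p)\ge\theta+\mu G(\tau,p)\qquad\text{for }\tau>0,\ p\ge1+\Lambda\tau.
\]
In particular, $X(t+\tau)\ge X(t)-1-\Lambda\tau$.
\end{lem}

\begin{proof}
Translate so that $X(t)=0$. Lemma \ref{lem-env} gives $u_x(t,0)\le-c\theta_0/2$. By uniform continuity of $u_x$, there is $d\in(0,\frac12]$ with $u(t,\cdot)\ge\theta+c\theta_0d/4$ on $[-2d,-d]$. Also $u(t,\cdot)\ge\theta$ on $(-\infty,0]$. Let $\mu=c\theta_0d^2/8$ and $\Lambda=2/\mu$. Comparison with the heat equation gives
\begin{align*}
u(t+\tau,-p)-\theta&\ge\frac{2\mu}d\int_{-2d}^{-d}G(\tau,p+z)\,dz-\int_0^\infty G(\tau,p+z)\,dz\\
&\ge\Big(2\mu-\frac{2\tau}p\Big)G(\tau,p)\ge\mu G(\tau,p).\qedhere
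\end{align*}
\end{proof}

Now define
\[
Z(t)=\sup\{x:(\tau,x)\text{ is hot for some }\tau\in[s,t]\},\qquad W(t)=S(t)-Z(t).
\]
Then $Z$ is nondecreasing, $W\ge0$ and $W(s)=L_*$. By \eqref{Sspeed} and Lemma \ref{lem-hot}(i),
\begin{align}
W(t')&\le W(t)+c_1(t'-t+1)&&\text{for }t'\ge t,\label{Wgrow}\\
Z(t')&\ge Z(t)+c_0(t'-t)&&\text{for }t'\ge t+T_*.\label{Zgrow}
\end{align}

\begin{prop}\label{prop-width}
There are $\delta\in(0,\theta_0/2]$ and $W_*$ such that, if $\theta_0-\theta\le\delta$, then $W\le W_*$ on $[s,\infty)$ for every admissible solution.
\end{prop}

\begin{proof}
Suppose not. Then there are nonlinearities $f_n$ with the given data and with $\theta_n\to\theta_0$, and admissible solutions $u_n$, started at times $s_n$, with $\sup W_n>n$. The constants chosen in this proof may depend on this sequence.

\medskip\noindent\emph{Step 1: the maximal speed at large width.}
An \emph{$M$-window} of length $T$ is a pair $(n,[b,b+T])$ with $n\ge M$, $b\ge s_n+1$ and $W_n\ge M$ on $[b,b+T]$. Its \emph{advance} is $S_n(b+T)-S_n(b)$. Let $A(T,M)$ be the supremum of these advances. It is nonincreasing in $M$, and we let $A(T)=\lim_{M\to\infty}A(T,M)$.

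Choose $t_n$ with $W_n(t_n)>n$ and $W_n(t_n)\ge\sup_{[s_n,t_n]}W_n-1$. By \eqref{Wgrow}, $t_n-s_n\to\infty$, and for fixed $T$ and $M$ the pair $(n,[t_n-T,t_n])$ is an $M$-window for large $n$. If $T\ge T_*$, its advance is at least $c_0T-1$ by \eqref{Zgrow}. Also $A(T)\le c_1(T+1)$, and $A$ is subadditive. By Fekete's lemma, along the positive integers,
\[
\bar c:=\lim_{T\to\infty}\frac{A(T)}T=\inf_T\frac{A(T)}T\ge c_0=2c.
\]

Put $\rho=c/(2(\Lambda+c))$ and $\sigma=\rho/8$. Fix an integer $T_0\ge1$ and a number $M_0$ with $A(T_0,M_0)\le(\bar c+\sigma c)T_0$. Let $N$ be a large integer, $T=NT_0$ and $M\ge M_0$. We will choose $N$ and then $M$ at the very end, and no other constant will depend on them. Take an $M$-window $(n,[b,b+3T])$ with advance at least $3\bar cT-1$, and drop the index $n$.

\medskip\noindent\emph{Step 2: many records are not followed by a deep retreat.}
Divide the window into $3N$ closed blocks of length $T_0$. Call a block \emph{empty} if it contains no record, and let $E$ be the number of empty blocks. Then
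\[
3\bar cNT_0-1\le EcT_0+(3N-E)(\bar c+\sigma c)T_0.
\]
Since $\bar c-c\ge c$, this gives $E\le3\sigma N+1/(cT_0)\le4\sigma N$ for large $N$.

Call $k$ \emph{good} if, for every $j\in\{k,\dots,3N\}$, at most $\rho(j-k+1)$ of the blocks $k,\dots,j$ are empty. Selecting from the left, we can cover the other indices by disjoint runs of blocks, in each of which the proportion of empty blocks exceeds $\rho$. So at most $E/\rho\le N/2$ indices are not good, and at least $N/2$ of the indices $k\le N$ are good. A good block is not empty. Choose a record $t_k$ in it, and put $x_k=X(t_k)=S(t_k)$.

With $D=1+4(\Lambda+c)T_0$, we claim that for each good $k$,
\begin{equation}\label{cone}
X(t)\ge x_k-D+\tfrac c2(t-t_k)\qquad\text{for }t\in[t_k,b+3T].
\end{equation}
Let $t'\ge t_k$ be the last record in $[t_k,t]$. The interval $(t',t)$ contains at least $(t-t')/T_0-2$ whole blocks, all empty. At most $(t-t_k)/T_0+2$ blocks run from block $k$ to a block containing $t$. Since $k$ is good, $t-t'\le\rho(t-t_k)+4T_0$. By Lemma \ref{lem-record} and \eqref{Sspeed},
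\[
X(t)\ge S(t')-1-\Lambda(t-t')\ge x_k+c(t-t_k)-1-(\Lambda+c)(t-t').
\]
This proves \eqref{cone}.

\medskip\noindent\emph{Step 3: the heat left by these records adds up.}
For good $k\le N$, put
\[
\tau_k=t_k+1,\qquad J_k=[x_k-D-2,\,x_k-D-1],\qquad\ell_k(t)=x_k-D+\tfrac c2(t-\tau_k).
\]
By \eqref{cone}, $\ell_k\le X$ on $[\tau_k,b+3T]$. By Lemma \ref{lem-record},
\[
u(\tau_k,\cdot)-\theta\ge2\ep_1:=\mu G(1,D+2)\qquad\text{on }J_k.
\]
Let $v_k$ solve the heat equation for $t>\tau_k$ and $x<\ell_k(t)$, with zero boundary values and $v_k(\tau_k,\cdot)=\ep_1\one_{J_k}$. By the method of images,
\begin{equation}\label{images}
v_k(t,x)=\ep_1\int_{J_k}G(t-\tau_k,x-z)\Big[1-\exp\Big(-\frac{(\ell_k(\tau_k)-z)(\ell_k(t)-x)}{t-\tau_k}\Big)\Big]dz.
\end{equation}
Extended by $0$ for $x\ge\ell_k(t)$, the function $v_k$ is a subsolution of the heat equation on the whole line.

Fix an integer $H\ge\max\{1,2/c\}$ with $\sum_{j\ge1}e^{-c^2Hj/16}\le1$. Retain every $(H+1)$-st good index $k\le N$, starting with the first. At least $N/(2(H+1))$ indices are retained, and their times $\tau_k$ are at least $H$ apart. From now on all indices are retained ones.

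If $i<k$, then $x_k-x_i\ge c(\tau_k-\tau_i)$ by \eqref{Sspeed}. So $J_i$ and $J_k$ are at distance at least $c(\tau_k-\tau_i)/2$, and \eqref{images} gives
\begin{equation}\label{overlap}
\sum_{i<k}v_i(\tau_k,x)\le\ep_1\sum_{i<k}e^{-c^2(\tau_k-\tau_i)/16}\le\ep_1\qquad\text{for }x\in J_k.
\end{equation}
We now show by induction on $k$ that
\begin{equation}\label{sum}
\sum_{i\le k}v_i(t,x)\le u(t,x)-\theta\qquad\text{for }t\in[\tau_k,b+3T],\ x\le X(t).
\end{equation}
At $t=\tau_k$, this holds on $J_k$ by \eqref{overlap}. Off $J_k$ it holds by the induction hypothesis, or trivially for the first index. Both sides vanish on $x=X(t)$. The left side is a subsolution of the heat equation and the right side is a supersolution. So \eqref{sum} follows from the maximum principle.

\medskip\noindent\emph{Step 4: ignition.}
The points $x_k$ lie in $[S(b),S(b)+c_1(T+1)]$. For large $N$, this interval is covered by at most $3c_1\sqrt T$ intervals of length $\sqrt T$. One of them contains at least $\sqrt T/(6(H+1)c_1T_0)$ of the $x_k$. Let $x^*$ be one of these points.

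Let $x_k$ be in that interval, $z\in J_k$, $|x-x^*|\le\sqrt T$ and $t=b+2T$. For large $N$,
\[
\tfrac T2\le t-\tau_k\le2T,\qquad|x-z|\le3\sqrt T,\qquad\ell_k(\tau_k)-z\ge1,\qquad\ell_k(t)-x\ge\tfrac c4(t-\tau_k).
\]
In particular $x<X(t)$, and \eqref{images} gives $v_k(t,x)\ge\ep_1e^{-5}(1-e^{-c/4})(8\pi T)^{-1/2}$. Summing over these $k$ and using \eqref{sum}, we obtain
\[
u(b+2T,x)\ge\theta_n+2\ep\qquad\text{for }|x-x^*|\le\sqrt T,
\]
where $\ep\in(0,1-\theta_0)$ is independent of $N$ and $M$.

Now fix $N$ so large that, in addition, $\sqrt T\ge L_\ep$ and $T\ge T'_\ep$. Then fix $M\ge M_0$ so large that $M>c_1(3T+1)$ and $\theta_n\ge\theta_0-\ep$ for $n\ge M$. By Lemma \ref{lem-hot}(iii), the point $(b+3T,x^*)$ is hot. Since $x^*\ge S(b)$,
\[
M\le W(b+3T)\le S(b+3T)-S(b)\le c_1(3T+1).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-width}]
We first prove (ii) with $S$ in place of $X$. Let $t\ge s+T_\eta$ and $x\le S(t)-D_\eta$. If $x\le y-L_*$, then $(s,x)$ is hot and Lemma \ref{lem-hot}(ii) applies. Otherwise, by continuity of $S$, there is $\tau\in[s,t]$ with $|S(\tau)-x|\le L_*$. By \eqref{Sspeed}, $t-\tau\ge(D_\eta-L_*)/c_1-1$. Proposition \ref{prop-width} gives a hot point $(\tau',x')$ with $\tau'\le\tau$ and $|x'-x|\le W_*+L_*+1$. If $D_\eta$ is large, Lemma \ref{lem-hot}(ii) again gives $u(t,x)\ge1-\eta$. Since $X\le S$, (ii) follows.

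Taking $\eta=1-\beta_*$, we get $S(t)-X(t)\le C$ for $t\ge s+T_\eta$. For earlier times, $X(t)\ge y-C$ by comparison with the heat equation, and $S(t)\le y+C$ by \eqref{Sspeed}. So $0\le S-X\le C$ always. Now (i) follows from Lemma \ref{lem-env}, and (iii) follows from \eqref{Sspeed}, \eqref{Zgrow} and $0\le W\le W_*$.
\end{proof}

\section{Transition Fronts in Space-Time Heterogeneous Media}\label{sec-front}

We now let the initial time tend to $-\infty$. The number $\delta$ is the one from Theorem \ref{thm-width}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
(1) For $s<t_0$, consider the solution equal to $\one_{(-\infty,y]}$ at time $s$. Its value at $(t_0,x_0)$ is continuous and strictly increasing in $y$, with limits $0$ and $1$. So it equals $\gamma$ for a unique $y$. Call the corresponding solution $u_s$. It is admissible, and we denote its interface by $X_s$.

By Theorem \ref{thm-width}(i) and (ii), $X_s(t_0)$ stays bounded as $s\to-\infty$. By (iii), so does $X_s(t)$ for each $t$. Along a sequence $s\to-\infty$, the functions $u_s$ converge locally uniformly to a solution $U$ on $\R^2$ with $U(t_0,x_0)=\gamma$. If $V$ is any solution on $\R^2$ with values in $[0,1]$, then $(u_s-V)(s,\cdot)\in\cP$. Lemma \ref{lem-sturm} gives
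\begin{equation}\label{steep}
(U-V)(t,\cdot)\in\cP\qquad\text{for all }t\in\R.
\end{equation}
Estimates (i) and (ii) of Theorem \ref{thm-width} hold for $U(t,\cdot)$ around any limit point of $X_s(t)$. By \eqref{steep} with $V=\theta$ and Lemma \ref{lem-sturm}, $U(t,\cdot)-\theta$ has a unique zero $\xi(t)$. Hence $X_s(t)\to\xi(t)$, and all of Theorem \ref{thm-width} holds for $U$ and $\xi$ at all times. Thus $U$ is a transition front, and it is critical by \eqref{steep}.

Let $U,U'$ be critical transition fronts and $w=U-U'$. Both $w(t,\cdot)$ and $-w(t,\cdot)$ belong to $\cP$, so $w(t,\cdot)$ does not change sign. If $w(t_1,x_1)=0$, the strong maximum principle forces $w(t,\cdot)\equiv0$ for all $t<t_1$, and hence $w\equiv0$. Otherwise $w$ has a strict sign on $\R^2$. This proves (1). It also shows that every critical front arises from the construction above, and that the whole family $u_s$ converges.

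(2)(i) Each constant in $(0,\theta]$ is a solution. So \eqref{steep} and Lemma \ref{lem-sturm} give $U_x<0$ for $x\ge\xi(t)$. Suppose that no $\alpha$ exists. After translations, there are critical fronts $U_n$, for nonlinearities with the given data, such that $U_n(0,0)=\theta_n$ and $\partial_xU_n(0,0)\to0$. The functions $w_n=U_n-\theta_n$ solve $w_t=w_{xx}+q_nw$ with $0\le q_n\le K$. Along a subsequence, $q_n$ converges weak-$*$ in $L^\infty$, and $w_n$ and $\partial_xw_n$ converge locally uniformly. The limit $w$ solves an equation of the same form, and $w(t,\cdot)\in\cP$ for all $t$. By the uniform estimates, $w(0,\cdot)$ is positive near $-\infty$ and negative near $+\infty$. But $w(0,0)=w_x(0,0)=0$, contradicting Lemma \ref{lem-sturm}.

(2)(ii) The lower bound comes from Theorem \ref{thm-width}(iii). For the Lipschitz bound, translate so that $t=0$ and $\xi(0)=0$. Then
\[
0\le\mathsf f(t,x):=f(t,x,U(t,x))\le K|U(t,x)-\theta|\le C(|x|+|t|^{1/2}).
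\]
For $0<h\le1$, Duhamel's formula from time $-1$ gives
\[
U(h,0)-U(0,0)=O(h)+\int_0^1\int_\R[G(\tau+h,z)-G(\tau,z)]\,\mathsf f(-\tau,z)\,dz\,d\tau.
\]
For $\tau'\ge\tau$ we have $\int|G_t(\tau',z)|(|z|+\tau^{1/2})\,dz\le C\tau^{-1/2}$. So the double integral is also $O(h)$. By (i) and uniform continuity, $U_x\le-\alpha/2$ in a fixed neighborhood of $(0,0)$. Hence $|\xi(h)|\le Ch$ for small $h$. If $f$ is locally H\"older continuous, $U$ is a classical solution, and $\xi\in C^1$ by the implicit function theorem.

(2)(iii) The estimate behind the interface is Theorem \ref{thm-width}(ii). By (i), there is $d>0$ with $U(t,\xi(t)+x)\le\theta-\frac\alpha2\min\{x,d\}$ for $x\ge0$. Together with $U(t,\xi(t)+x)\le Ce^{-cx}$, this gives the bound $\theta e^{-c'x}$ for small $c'$.

For the last statement, fix $t$ and let $\ell(\tau)=\xi(t)-D_{\eta_0}-C(t-\tau)$, where $C$ is the Lipschitz constant of $\xi$. For $\tau\le t$ and $x<\ell(\tau)$, the function $w=1-U$ satisfies $w_\tau\le w_{xx}-\beta_0w$. Let $\lambda>0$ solve $\lambda^2+C\lambda=\beta_0$. Compare $w$ with $e^{\lambda(x-\ell(\tau))}+e^{-\beta_0(\tau-\tau_0)}$ for $\tau\ge\tau_0$, and let $\tau_0\to-\infty$. This gives $w(t,x)\le e^{\lambda(x-\ell(t))}$.
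\end{proof}

\section{Sharpness of the Assumptions}\label{sec-sharp}

This section proves Theorem \ref{thm-sharp}. From now on, constants may also depend on the example and on the front considered. We start with a subsolution that is carried along by a narrow moving strip.

\begin{lem}\label{lem-push}
Let $0<\alpha<\beta<1$ and $v>0$. There are $B>0$ and a nonincreasing Lipschitz function $\psi$, equal to $\beta$ on $(-\infty,0]$ and to $0$ near $+\infty$, with the following property. If $f\ge0$, and $f(t,x,u)\ge B$ whenever $x-vt\in[0,1]$ and $u\in[\alpha,\beta]$, then $\psi(x-vt)$ is a subsolution of \eqref{main}.
\end{lem}

\begin{proof}
Take $\psi(z)=\alpha(2e^{-v(z-1)}-1)_+$ for $z\ge1$, and a nonincreasing $C^2$ interpolation on $[0,1]$. Then $\psi''+v\psi'\ge-B\one_{[0,1]}$ in the sense of distributions, for some $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
(1) If (H2) holds for $f=ag$, it holds with $\theta_0=\theta$, and Theorem \ref{thm-main} provides the fronts. If (H2) fails, there are squares of side $n$, with centers $(t_n,x_n)$, on which $\iint a<1/n$. Suppose the fronts exist, and let $V_n$ be the one equal to $\theta$ at $(t_n,x_n)$. A subsequence of $V_n(t_n+\cdot,x_n+\cdot)$ converges to a bounded solution of the heat equation on $\R^2$, which must be constant. But the uniformity in \eqref{limits} makes its limits at $t=0$, $x=\mp\infty$ equal to $1$ and $0$. This is a contradiction. If $a=a(t)$, the space translates of a single transition front provide the whole family.

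(2) Fix $\theta<\alpha<\beta<\beta'<\theta_0$, and take $\psi,B$ from Lemma \ref{lem-push} with $v=3$. Put $\ep=(\theta_0-\beta')/2$. Choose a Lipschitz function $g_1$, with Lipschitz constant $K$, that vanishes on $[0,\theta]\cup\{1\}$, is positive on $(\theta,1)$, decreases near $1$, and satisfies
\[
g_1\ge B\ \text{ on }[\alpha,\beta],\qquad g_1\le\ep\ \text{ on }[\beta',1].
\]
Let $\vartheta:\R\to[\theta,\theta_0]$ be Lipschitz, equal to $\theta$ on $[0,1]$ and to $\theta_0$ outside $(-1,2)$. Then
\[
f(t,x,u)=\min\big\{g_1(u),\,K(u-\vartheta(x-3t))_+\big\}
\]
is a pure ignition reaction satisfying (H1) and (H2). It equals $g_1(u)$ when $x-3t\in[0,1]$, so $\psi(x-3t)$ is a subsolution.

The function $h(z)=\frac\ep3\int_{-1}^2\min\{1,e^{-3(z-y)}\}\,dy$ satisfies $0\le h\le\ep$ and $h''+3h'=-\ep\one_{[-1,2]}$. For $b\in\R$, let
\[
\bar u=\beta'+h(x-3t)+e^{-(x-2t-b)}.
\]
Then $\bar u_t-\bar u_{xx}=\ep\one_{[-1,2]}(x-3t)+e^{-(x-2t-b)}$. Where $\bar u\le1$, we have $f(t,x,\bar u)\le\ep$. If $x-3t\notin[-1,2]$ and $f(t,x,\bar u)>0$, then $\bar u>\theta_0$, which forces $e^{-(x-2t-b)}>\ep$. Hence $\min\{1,\bar u\}$ is a supersolution.

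Suppose $V$ is a transition front with interface location $\xi$. For any $t_1$, we have $V(t_1,\cdot)\le\bar u(t_1,\cdot)$ if $b=\xi(t_1)-2t_1+C$. Since $\bar u\le\theta_0$ for $x-2t-b\ge\log(1/\ep)$, comparison gives
\[
\xi(t_2)\le\xi(t_1)+2(t_2-t_1)+C\qquad\text{for all }t_2\ge t_1.
\]
Thus $\xi(t)-3t\to\pm\infty$ as $t\to\mp\infty$. The first limit gives $V(t,\cdot)\ge\psi(\cdot-3t)$ at some time, and so $V(t,3t)\ge\beta$ at all later times. The second gives $V(t,3t)\to0$ as $t\to\infty$. This is a contradiction.

(3) Let $\phi$ be the traveling wave for $g$ (see \cite{Ka,AW}). Thus $\phi''+v\phi'+g(\phi)=0$, $\phi'<0$, $\phi(-\infty)=1$, $\phi(\infty)=0$, and we normalize $\phi(0)=\theta$. Let $J=[-2,-1]$ and $k(z)=e^{-vz/2}\cos(2\pi Nz)$. Then $k''+vk'$ is a constant multiple of $k$. Choose a smooth $\chi:\R\to[0,1]$, supported in the interior of $J$ and equal to $1$ near $\{z\in J:k(z)\le0\}$. For small $\ep>0$, put
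\[
w=(1-\chi)\big(\phi(\cdot-\ep)-\phi\big)+\ep\chi k.
\]
This function changes sign exactly $2N$ times. With $C$ independent of $\ep$, we have $|w|+|w'|+|w''|\le C\ep$ on $J$, and $w\ge\ep/C$ on $J\cap\{\chi<1\}$. Therefore
\[
p=-\frac{w''+vw'+g(\phi+w)-g(\phi)}w
\]
extends smoothly across the zeros of $w$ and is bounded uniformly in $\ep$. It vanishes outside $J$, because $\phi+w=\phi(\cdot-\ep)$ there. Let $\Theta$ be $1$-Lipschitz, with $\Theta(r)=r$ for $|r|\le C\ep$ and $\Theta(r)=0$ for $|r|\ge2C\ep$. Define
\[
f(t,x,u)=g(u)+p(z)\,\Theta(u-\phi(z)),\qquad z=x-vt.
\]
The last term is $O(\ep)$ and vanishes unless $u$ lies in a fixed compact subset of $(\theta,1)$. So $g/2\le f\le2g$ for small $\ep$. Both $\phi(x-vt)$ and $(\phi+w)(x-vt)$ are transition fronts of \eqref{main}. Neither is critical, since $\pm w\notin\cP$.
\end{proof}

\section{Transition Fronts in Random Media}\label{sec-random}

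In this section we prove Theorem \ref{thm-random}. Let $u_\pm^{s,y}$ be the solutions equal to $\vp_\pm(\cdot-y)$ at time $s$, and let $X_\pm^{s,y}$ be their interfaces. We write $X_\pm=X_\pm^{0,0}$. Part (3) rests on two deterministic lemmas, in which the hypotheses of Theorem \ref{thm-main} are assumed. The first says that a solution needs a long time to overtake one that has long been ahead of it.

\begin{lem}\label{lem-pass}
Suppose $f$ is nonincreasing in $u$ on $[1-\eta_0,1]$, and let $\nu=c^2/(2K)$. There are $D$ and $t_*$, depending only on the data and $\eta_0$, with the following property. If $t\ge t_*$ and $X_-^{0,y}\ge X_++D$ on $[0,t]$, then $X_+\le X_-^{0,y}+D$ on $[t,(1+\nu)t]$.
\end{lem}

\begin{proof}
Write $u=u_+^{0,0}$ and $w=u_-^{0,y}$, and take $D\ge D_{\eta_0}$. By Theorem \ref{thm-width}(ii), at each point with time in $[T_{\eta_0},t]$ we have $w\ge1-\eta_0$ or $u\le\theta$. In both cases, $f(\cdot,\cdot,u)\le f(\cdot,\cdot,w)$ where $u>w$. So $z=(u-w)_+$ is a subsolution of the heat equation during this time interval. At all times $z_t\le z_{xx}+Kz$, and $z(0,x)\le e^{-cx}$. Hence
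\[
z(t',x)\le Ce^{K(t'-t)}e^{-cx+c^2t'}\qquad\text{for }t'\ge t.
\]
By Theorem \ref{thm-width}(iii), $X_+(t')\ge2ct'-C$. For $t'\le(1+\nu)t$ and large $t$, we get $z(t',X_+(t'))\le Ce^{-c^2t/2}\le\theta/2$. Thus $w(t',X_+(t'))\ge\theta/2$, and Theorem \ref{thm-width}(i) for $w$ gives the claim.
\end{proof}

\begin{lem}\label{lem-trap}
For each transition front $V$ there is $n\in\N$ with $\vp_-(\cdot+n)\le V(0,\cdot)\le\vp_+(\cdot-n)$.
\end{lem}

\begin{proof}
The lower bound is clear. For some $C$, all points $(\tau,\xi(\tau)-C)$ are hot. Lemma \ref{lem-hot}(i), with comparison to the heat equation for $\tau\in[-T_*,0]$, gives $\xi(\tau)\le2c\tau+C$ for $\tau\le0$. So for large $n$, we have $V\le\theta$ on $\{\tau\le0,\ x\ge c\tau+n\}$, and $V$ solves the heat equation there. Moreover, $\sup_{x\ge c\tau+n}V(\tau,x)\to0$ as $\tau\to-\infty$. Comparison with $\ep+\theta e^{-c(x-c\tau-n)}$, for arbitrary $\ep>0$, gives the upper bound.
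\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-random}]
(1) Let $U(\cdot,\cdot\,;\om)$ be the critical front with $U(0,0;\om)=\theta$, let $\xi(\cdot\,;\om)$ be its interface, and put $\Psi(x,\om)=U(0,x;\om)$. Solutions of the Cauchy problem are measurable in $\om$, by Picard iteration. So are the functions $u_s$ of Section \ref{sec-front}, their limit $U$, and $\xi$. For fixed $t$, the function $U(t+\cdot,\xi(t;\om)+\cdot\,;\om)$ is a critical front for the medium $\sigma_{t,\xi(t;\om)}\om$, and it equals $\theta$ at the origin. Uniqueness gives $U(t,x;\om)=\Psi(x-\xi(t;\om),\sigma_{t,\xi(t;\om)}\om)$.

(2) Let $\Phi_{s,t}(y)$ be the value $\xi(t)$ for the critical front with $\xi(s)=y$. By Theorem \ref{thm-main}, $\Phi_{s,t}$ is an increasing bijection of $\R$ that commutes with translation by $p$, and $\Phi_{t,t'}\circ\Phi_{s,t}=\Phi_{s,t'}$. Put $Y_{s,t}=\sup_y(\Phi_{s,t}(y)-y)$. Then $|\Phi_{s,t}(y)-y-Y_{s,t}|\le p$ for all $y$. The process $Y$ is subadditive, $|Y_{s,t}|\le C(t-s)$, and $Y_{s,t}(\sigma_{\tau,z}\om)=Y_{s+\tau,t+\tau}(\om)$. By Kingman's theorem \cite{Ki}, $Y_{0,t}/t$ converges almost surely. The limit is invariant under the action, hence constant, and it is at least $c_0$.

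(3) Let $r$ be the range of dependence. By Theorem \ref{thm-width}, there are $T_1>r$ and $C_1$ such that every admissible solution satisfies
\begin{equation}\label{restart}
\vp_-(\cdot-X(t-r)+C_1)\le u(t,\cdot)\le\vp_+(\cdot-X(t-r)-C_1)\qquad\text{for }t\ge s+T_1.
\end{equation}
Fix $T\ge T_1$. Define $y_0=0$ and $y_{n+1}=X_+^{nT,y_n}((n+1)T-r)+C_1$. By \eqref{restart} and induction, $u_+^{0,0}(nT,\cdot)\le\vp_+(\cdot-y_n)$, so $X_+(nT)\le y_n$.

The variables $y_1,\dots,y_n$ are determined by the medium up to time $nT-r$. For fixed $y$, the process $X_+^{nT,y}(nT+\cdot)-y$ is determined by the medium after time $nT$ and has the law of $X_+$. Hence the increments $y_{n+1}-y_n$ are independent, each with the law of $X_+(T-r)+C_1$. The strong law of large numbers, Theorem \ref{thm-width}(iii) and the arbitrariness of $T$ give the first of the almost sure bounds
\begin{equation}\label{cpm}
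\begin{aligned}
\limsup_{t\to\infty}\frac{X_+(t)}t&\le c_+:=\liminf_{t\to\infty}\frac{\E X_+(t)}t,\\
\liminf_{t\to\infty}\frac{X_-(t)}t&\ge c_-:=\limsup_{t\to\infty}\frac{\E X_-(t)}t.
\end{aligned}
\end{equation}
The second is proved in the same way, from the lower bound in \eqref{restart}.

Since $X_+(t)/t$ is uniformly bounded for $t\ge1$, \eqref{cpm} gives $\E(X_+(t)/t-c_+)_+\to0$. By the definition of $c_+$, the expectation of the negative part also tends to $0$. So $X_+(t)/t\to c_+$ in $L^1$. Likewise $X_-(t)/t\to c_-$ in $L^1$. As $X_-\le X_+$, we have $c_0\le c_-\le c_+$. Using Theorem \ref{thm-width}(iii) and a finite grid of times, we obtain
\begin{equation}\label{ulln}
\frac1t\sup_{\tau\le(1+\nu)t}|X_\pm(\tau)-c_\pm\tau|\to0\qquad\text{in probability.}
\end{equation}

Suppose $\Delta=c_+-c_->0$. For large $t$, take $y=\Delta(1+\nu/2)t$. The process $X_-^{0,y}-y$ has the law of $X_-$. So by \eqref{ulln}, with probability tending to $1$,
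\[
X_-^{0,y}-X_+\ge\frac{\Delta\nu t}4\ \text{ on }[0,t],\qquad(X_+-X_-^{0,y})((1+\nu)t)\ge\frac{\Delta\nu t}4.
\]
This contradicts Lemma \ref{lem-pass}. Hence $c_+=c_-=:c^*$.

By stationarity, \eqref{cpm} holds almost surely for $X_\pm^{0,\pm n}$, simultaneously for all $n\in\N$. By Lemma \ref{lem-trap} and comparison, every transition front satisfies $X_-^{0,-n}(t)-C\le\xi(t)\le X_+^{0,n}(t)+C$ for some $n$ and all $t\ge0$. Therefore $\xi(t)/t\to c^*$.

(4) Let $\kappa$ be the Lipschitz constant of $g$, and put $v_1=1+\kappa$ and $v_2=v_1+1$. Fix $\theta<\alpha<\beta<1$, and take $\psi,B$ from Lemma \ref{lem-push} with $v=v_2$. Choose $a_*\ge1$ with $a_*g\ge B$ on $[\alpha,\beta]$. We will use the barrier
\begin{equation}\label{barrier}
\bar u=\min\{1,\ \theta/2+e^{-z}\},\qquad z=x-vt-b.
\end{equation}
We have $g(\bar u)\le\kappa e^{-z}$, and $g(\bar u)=0$ unless $0\le z\le\log(2/\theta)$. So for $f=ag$, the function $\bar u$ is a supersolution whenever $1+\kappa a\le v$ in this strip.

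\emph{The medium.} Let $T_k=2^{k^2}$, and let $\Pi_k$, $k\ge1$, be independent Poisson processes on $\R^2$ with intensities $T_k^{-2}$. To each $(t_0,b_0)\in\Pi_k$ attach the segment
\[
\{(t_0+\tau,\,b_0+v\tau):0\le\tau\le kT_k\},
\]
where $v=v_1$ for odd $k$ and $v=v_2$ for even $k$. Call its $(2+\log(2/\theta))$-neighborhood a \emph{$k$-tube}. Put $a_0(t,x)=a_*$ if there is a largest $k$ such that $(t,x)$ lies in a $k$-tube and this $k$ is even. Put $a_0(t,x)=1$ otherwise. Let $a$ be the convolution of $a_0$ with a smooth probability density supported in the unit disc. Then $1\le a\le a_*$, and $a$ is smooth. It is a translation equivariant function of the Poisson processes, so it is stationary and mixing. Clearly (H3) holds.

\emph{Tubes near the origin.} Put $\Gamma=2+\kappa a_*$. Let $E_k$ be the event that $\Pi_k$ has a point in
\[
[0,T_k]\times[\Gamma T_k,(\Gamma+1)T_k]\quad(k\text{ odd}),\qquad[0,T_k]\times[-2T_k,-T_k]\quad(k\text{ even}).
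\]
These events are independent, and each has probability $1-e^{-1}$. The tube of such a point lies in a disc of radius $CkT_k$ about the origin. The probability that a $j$-tube with $j>k$ meets this disc is at most
\[
C\sum_{j>k}T_j^{-2}(jT_j)(kT_k)\le Ck^24^{-k},
\]
which is summable in $k$. By the Borel--Cantelli lemmas, almost surely there are infinitely many odd $k$, and infinitely many even $k$, for which $E_k$ occurs and no $j$-tube with $j>k$ meets the disc. For such $k$, within distance $1+\log(2/\theta)$ of the segment, $a=1$ if $k$ is odd and $a=a_*$ if $k$ is even.

\emph{The speed oscillates.} Let $V$ be any transition front. By Lemma \ref{lem-hot}(i) and by \eqref{barrier} with $v=1+\kappa a_*$, we have $-C\le\xi(t)\le(\Gamma-1)t+C$ for $t\ge0$. Take a large $k$ as above, with corresponding point $(t_0,b_0)$, and let $t=t_0+kT_k$.

If $k$ is odd, then $V(t_0,\cdot)\le\theta/2$ on $[b_0,\infty)$. So $V$ stays below the barrier \eqref{barrier}, with $v=v_1$ and $b=b_0-v_1t_0$, during $[t_0,t]$. This gives $\xi(t)\le(\Gamma+1)T_k+v_1kT_k+C$.

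If $k$ is even, then $V(t_0,\cdot)\ge\psi(\cdot-b_0)$. By Lemma \ref{lem-push}, $V(t,b_0+v_2kT_k)\ge\beta$. This gives $\xi(t)\ge-2T_k+v_2kT_k-C$.

Since $kT_k\le t\le(k+1)T_k$, we conclude that
\[
\liminf_{t\to\infty}\frac{\xi(t)}t\le v_1<v_2\le\limsup_{t\to\infty}\frac{\xi(t)}t.\qedhere
\]
\end{proof}

\end{document}
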